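# The Batalin–Vilkovisky Structure of Arc Algebras from a Single Loop

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of the theorem of Kaufmann, Livernet and Penner that the chains of the arc operad carry a Batalin–Vilkovisky structure up to explicit boundaries, whose bracket is the commutator of the pre-Lie product. The seven-term relation is obtained by filling in one loop of arc families in two ways. The relation is thereby sharpened: three of its terms vanish individually, and the other four sum to zero. In particular, the BV operator vanishes on every unital Arc algebra.

## Introduction

Operads of surfaces with marked boundary circles tend to produce Batalin–Vilkovisky (BV) algebras, with the pair of pants supplying a product and the rotation of a circle supplying an operator $\Delta$. This happens in topological field theory [Ge] and in string topology [CS]. Kaufmann, Livernet and Penner gave a combinatorial instance by gluing surfaces equipped with weighted arcs. They proved that the resulting operad $\mathcal{ARC}$ and its compact planar suboperad $\mathcal{ARC}_{cp}$ satisfy the BV relations up to explicit boundaries [KLP, Theorem 2.5 and Corollary 2.6].

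The main point is the seven-term relation, which for even elements reads
$$\Delta(abc)+\Delta(a)bc+a\Delta(b)c+ab\Delta(c)=\Delta(ab)c+a\Delta(bc)+b\Delta(ac).$$
The proof in [KLP], modelled on [CS], cuts $\Delta(abc)$ into auxiliary operations, applies a square of homotopies three times and regroups the resulting terms. Another two-parameter family identifies the bracket. A second route passes through the equivalence of cacti with framed little discs [V, K1] and Getzler's computation of their homology [Ge]. For moduli spaces and mapping class groups, the identity can be deduced from the lantern relation among Dehn twists [LS, KM].

All these arguments compare the two sides of the equation. In the arc operad no comparison is needed, because *both sides are zero*. The reason is as follows. Glue two pairs of pants with a twist that runs once around the circle, to obtain a loop $\lambda$ representing $\Delta(ab)c$. Each pair of pants has a seam that misses the gluing curve, and moving all the weight onto these two seams contracts $\lambda$. This disposes of the right side. Moreover, the second half of $\lambda$ retraces the first, except that the four boundary base points make one full turn. So $\lambda$ also represents the left side. The proof thus rests on one gluing computation, involving four bands, and from [KLP] it takes only the construction of the operad.

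Several ingredients have antecedents. The torus action that moves base points appears in [P, Lemma 3] and [K2], and its diagonal circle is used in [P] to show that certain arc complexes are not spheres. Our treatment of the bracket is a form of Kaufmann's observation that the perimeter of a cactus is homotopic to the diagonal of a torus [K1]. That pinching a curve kills the twist along it is familiar from the Deligne–Mumford compactification (see [OV]). The four-term relation is the counterpart of the fact that the four tautological line bundles on $\overline{\mathcal M}_{0,4}$ have degree one (cf. [Ko]). To our knowledge, the splitting of the BV relation has not been observed for the arc operad.

Section 1 fixes conventions and describes the torus action. Section 2 proves the theorem. Section 3 draws a consequence for loop spaces.

## 1 Weighted arc families and the torus action

Here we recall the operad and record the one general lemma that we need. All our chains lie in $\mathcal{ARC}_{cp}$, and the inclusion $\mathcal{ARC}_{cp}\subset\mathcal{ARC}$ carries every relation to the larger operad.

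### 1.1 The operad

**1.1.1 Definitions.** Let $F$ be a compact oriented planar surface with boundary components $\partial_0,\dots,\partial_n$. Each $\partial_i$ has a base point, whose complement is its *window*. An *arc family* is an isotopy class of disjoint, essential, pairwise non-parallel arcs ending in the windows. It is *exhaustive* if it meets every window. We write weighted families as positive linear combinations of arcs.

The space $\mathcal{ARC}_{cp}(n)$ consists of the exhaustive weighted families, modulo overall scaling and orientation-preserving homeomorphisms fixing the base points. The weights serve as barycentric coordinates, and an arc disappears when its weight reaches zero.

Thicken each arc to a band of parallel leaves whose width is its weight, and collapse the gaps between the bands in each window. Then $\partial_i$ acquires a coordinate, measured from the base point. We always measure and read windows in the boundary orientation, so *the two ends of a band are read in opposite directions*.

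To form $\alpha\circ_i\alpha'$, scale the families until $\partial_i$ of the first and $\partial_0$ of the second have equal total weight. Then identify these circles by $x\leftrightarrow -x$ and join the leaves. Leaves that miss the boundary are discarded, although none will occur below.

**1.1.2 Remark.** If the union of the arcs and $\partial F$ is connected, its complementary regions are discs, since $F$ is planar. A homeomorphism between neighbourhoods of two such unions extends over these discs. Such a point of $\mathcal{ARC}_{cp}(n)$ is therefore determined by the weights and by the order of the arcs in each window.

**1.1.3 Notation.** Let $C_*$ be the operad of integral singular chains of $\mathcal{ARC}_{cp}$, with composition given by the shuffle product. We write $x\sim y$ when $x-y$ is the boundary of a chain specified in the argument. The standard chains that subdivide a path are left implicit. The relation $\sim$ is preserved by permuting inputs and by composing with cycles: one does the same to the bounding chain.

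A formula such as $\Delta(ab)c\sim0$ is shorthand for a relation in $C_*$. It gives a chain homotopy on every algebra over $C_*$, including $C_*$ itself.

### 1.2 Moving the base points

For $t\in\mathbb R/\mathbb Z$, let $\rho_t\in\mathcal{ARC}_{cp}(1)$ be the family of total weight one in the annulus whose leaves join $x\in\partial_0$ to $-t-x\in\partial_1$. Thus $\rho_0$ is the unit. Gluing $\rho_t$ to any boundary component, including $\partial_0$, advances its base point by the fraction $t$ of its total weight. In particular $\rho_s\circ_1\rho_t=\rho_{s+t}$, and
$$(t_0,\dots,t_n)\cdot\alpha=\rho_{t_0}\circ\alpha\circ(\rho_{t_1},\dots,\rho_{t_n})$$
defines an action of $\mathbb R^{n+1}/\mathbb Z^{n+1}$ on $\mathcal{ARC}_{cp}(n)$.

**1.2.1 Definition.** Let $\Delta\in C_1(1)$ be the cycle $t\mapsto\rho_t$, $0\le t\le1$. For $\alpha\in\mathcal{ARC}_{cp}(n)$, put $\Delta_0\alpha=\Delta\circ_1\alpha$ and $\Delta_i\alpha=\alpha\circ_i\Delta$ for $1\le i\le n$.

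Since $\rho_{s+t}$ is symmetric in $s$ and $t$, the two shuffles in $\Delta\circ_1\Delta$ cancel. Hence
$$\Delta^2=0.\tag{1}$$

**1.2.2 Lemma.** *If $g$ is a polygonal path in $\mathbb R^{n+1}$ from $0$ to $(k_0,\dots,k_n)\in\mathbb Z^{n+1}$, then $g\cdot\alpha\sim\sum_i k_i\,\Delta_i\alpha$.*

*Proof.* Let $h$ be the signed sum of unit lattice edges that takes $k_0$ steps in direction $0$, then $k_1$ steps in direction $1$, and so on. The cycle $g-h$ bounds its cone from the origin. Apply the map $x\mapsto x\cdot\alpha$, which sends each lattice edge in direction $i$ to $\Delta_i\alpha$. ∎

## 2 The BV and Gerstenhaber relations

We first describe the operations on the pair of pants, where the formula for the bracket follows from Lemma 1.2.2. We then compute the loop $\lambda$ and fill it in twice. The remaining relations follow by algebra.

### 2.1 Operations on the pair of pants

Let $e_{01},e_{02},e_{12}$ be the three disjoint seams of a pair of pants, with $e_{ij}$ joining $\partial_i$ to $\partial_j$. Place the base points so that $e_{01}$ comes first on both $\partial_0$ and $\partial_1$. Put
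$$m=e_{01}+e_{02},\qquad m'=e_{01}+e_{12}.$$
The point $m$ is the product $ab$ of [KLP]. The segment $e_{01}+(1-r)e_{02}+re_{12}$, $0\le r\le1$, consists of exhaustive families, so
$$m\sim m'.\tag{2}$$

Both $m\circ_1m$ and $m\circ_2m$ consist of arcs from $\partial_0$ to $\partial_1,\partial_2,\partial_3$, in this order. Their weights are $(1,1,2)$ and $(2,1,1)$, and the segment between them gives $(ab)c\sim a(bc)$.

**2.1.1 Definition.** Let $\tau$ exchange the labels $1$ and $2$, so that $\tau m=(\frac12,0,0)\cdot m$. Define chains in $C_1(2)$ by
$$*\,:\ s\mapsto(\tfrac s2,-s,0)\cdot m\quad(0\le s\le1),\qquad\beta=*+\tau*.$$

In $*$, the base points of $\partial_0$ and $\partial_1$ move to the two ends of one leaf of $e_{01}$. The window of $\partial_0$ then carries bands of widths $1-s,\,1,\,s$ running to $\partial_1,\partial_2,\partial_1$. This is the pre-Lie product of [KLP]. Its boundary is $\tau m-m$, so the product is commutative up to a boundary.

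As in [KLP], the notation $a*b$ places the parameter between the arguments, so $a*b=(-1)^{|a|}\,{*}(a,b)$. The odd commutator is then
$$\{a,b\}:=a*b-(-1)^{(|a|+1)(|b|+1)}\,b*a=(-1)^{|a|}\beta(a,b).$$
Exchanging the labels of $*$ or reversing its parameter changes $\beta$ at most by a sign. That sign is absorbed by the orientation of $\Delta$, as in the convention $\Delta=-\delta$ of [KLP].

**2.1.2 Proposition.** *We have $\beta\sim\Delta_0m-\Delta_1m-\Delta_2m$, that is,*
$$\{a,b\}\sim(-1)^{|a|}\Delta(ab)-(-1)^{|a|}\Delta(a)b-a\Delta(b).\tag{3}$$

*Proof.* By definition $\beta=g\cdot m$, where $g$ is the polygonal path through $(0,0,0)$, $(\frac12,-1,0)$ and $(1,-1,-1)$. Apply Lemma 1.2.2. ∎

### 2.2 A loop on the four-holed sphere

**2.2.1 Definition.** Let $\lambda$ be the loop in $\mathcal{ARC}_{cp}(3)$ given by
$$\lambda(s)=m'\circ_1\rho_{s/2}\circ_1m,\qquad0\le s\le2.$$

Both pairs of pants have total weight $2$ on the gluing curve. Let $z\in\mathbb R/2\mathbb Z$ be its coordinate as a boundary component of $m$. The bands of $m$ occupy $[0,1]$ and $[1,2]$ and lead to $\partial_1$ and $\partial_2$. The coordinate seen from $m'$ is $s-z$. The bands of $m'$ therefore occupy $[s-1,s]$ and $[s,s+1]$ and lead to $\partial_0$ and $\partial_3$. For $0\le s\le1$, the glued bands are as follows.

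| range of $z$ | $[0,s]$ | $[s,1]$ | $[1,1+s]$ | $[1+s,2]$ |
|---|---|---|---|---|
| end in $m$ | $\partial_1$ | $\partial_1$ | $\partial_2$ | $\partial_2$ |
| end in $m'$ | $\partial_0$ | $\partial_3$ | $\partial_3$ | $\partial_0$ |
| width | $s$ | $1-s$ | $s$ | $1-s$ |

**2.2.2 Lemma.** *For $0\le u\le1$, we have $\lambda(1+u)=(u,u,u,u)\cdot\lambda(1-u)$.*

*Proof.* The cases $u=0,1$ are trivial, so let $0<u<1$. Say that a band has type $X$ if it joins $\partial_0$ to $\partial_1$ or $\partial_2$ to $\partial_3$. Say that it has type $Y$ if it joins $\partial_0$ to $\partial_2$ or $\partial_1$ to $\partial_3$. Write widths as exponents.

The windows of $\partial_1$ and $\partial_2$ are read with $z$ decreasing, starting from $z=1$ and $z=2$. Those of $\partial_3$ and $\partial_0$ are read with $z$ increasing, starting from $z=s$ and $z=1+s$. By the table, all four windows of $\lambda(s)$ read $Y^{1-s}X^s$ for $0\le s\le1$.

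Since $\rho_{1/2}\circ_1m=\tau m$, the family $\lambda(1+u)$ is $\lambda(u)$ with the labels $1$ and $2$ exchanged. This exchanges the two types, so all its windows read $X^{1-u}Y^u$.

The windows of $\lambda(1-u)$ read $Y^uX^{1-u}$. Advancing each base point by $u$ moves it past the first band and again gives $X^{1-u}Y^u$. The four bands connect all the boundary components, so the two families agree by Remark 1.1.2. ∎

**2.2.3 Lemma.** *We have $\lambda\sim\sum_{i=0}^3\Delta_i\lambda(0)$.*

*Proof.* Consider the singular triangle
$$T(s,u)=(u,u,u,u)\cdot\lambda(s),\qquad s,u\ge0,\quad s+u\le1.$$
Its side $u=0$ is the first half of $\lambda$. By Lemma 2.2.2, its side $s+u=1$ is the second half. Its side $s=0$ is $g\cdot\lambda(0)$, where $g$ is the segment from $0$ to $(1,1,1,1)$. Thus $\partial T=\lambda-g\cdot\lambda(0)$, and Lemma 1.2.2 applies. ∎

**2.2.4 Lemma.** *We have $\lambda\sim0$.*

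*Proof.* Let $Z$ be the sum of the two unused seams: $e_{12}$ in the pants carrying $m$, and $e_{02}$ in the pants carrying $m'$. In the glued surface they join $\partial_1$ to $\partial_2$ and $\partial_0$ to $\partial_3$, so $Z$ is exhaustive. They miss both the bands of $\lambda(s)$ and the annulus in which the twisting takes place. Hence
$$K(r,s)=r\lambda(s)+(1-r)Z,\qquad0\le r\le1,\quad0\le s\le2,$$
is an exhaustive weighted family.

By the table, $K$ consists of two affine triangles in the arc complex, namely the cones from $Z$ over the two halves of $\lambda$. Their sides at $s=1$ coincide. Their sides at $s=0$ and $s=2$ differ by a full twist of the annulus, which fixes $Z$, so these sides coincide in $\mathcal{ARC}_{cp}(3)$. Therefore $\partial K=\lambda$. ∎

### 2.3 The BV operator

**2.3.1 Proposition.** *The following relations hold in $C_*$:*
$$\Delta(ab)c\sim0,\tag{4}$$
$$\Delta(abc)+\Delta(a)bc+(-1)^{|a|}a\Delta(b)c+(-1)^{|a|+|b|}ab\Delta(c)\sim0.\tag{5}$$
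*Consequently*
$$\begin{aligned}\Delta(abc)\sim{}&\Delta(ab)c+(-1)^{|a|}a\Delta(bc)+(-1)^{(|a|+1)|b|}b\Delta(ac)\\&-\Delta(a)bc-(-1)^{|a|}a\Delta(b)c-(-1)^{|a|+|b|}ab\Delta(c).\end{aligned}\tag{6}$$

*Proof.* By (2), we have $m\circ_1\Delta\circ_1m\sim\lambda$ and $m\circ_1m\sim\lambda(0)$. So (4) follows from Lemma 2.2.4, and (5) from Lemmas 2.2.3 and 2.2.4. By (4) and commutativity, each of the first three terms on the right of (6) is a boundary. What remains of (6) is (5). ∎

### 2.4 The Gerstenhaber structure

The Gerstenhaber identities are formal consequences of the BV relations [Ge]. We check them directly, so that their bounding chains can be assembled from those above.

**2.4.1 Proposition.** *The bracket is odd antisymmetric. Up to boundaries, it is a derivation of the product and satisfies the odd Jacobi identity.*

*Proof.* Antisymmetry is the equation $\tau\beta=\beta$. The other two claims are relations in $C_*(3)$. We write them with even formal variables, the general signs being given by the Koszul rule. Expanding by (3), the derivation property
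$$\beta(a,bc)\sim\beta(a,b)c+b\beta(a,c)$$
becomes (6).

For the Jacobi identity, write $a'=\Delta a$, and put $v=a'b+ab'$ and $x=\beta(a,b)\sim\Delta(ab)-v$. By (1) and (4), we have $xc\sim-vc$, $\ xc'\sim-vc'$ and $\Delta(x)c\sim0$. By (1) and (5),
$$\Delta(vc)\sim(a'b'c+a'bc')+(-a'b'c+ab'c')=vc'.$$
Since $x$ is odd, (3) gives
$$\beta(\beta(a,b),c)\sim\Delta(xc)-\Delta(x)c+xc'\sim-2(a'bc'+ab'c').$$
The cyclic sum of the last expression is a boundary, because $a',b',c'$ anticommute up to boundaries. ∎

**2.4.2 Remark.** We have not used the pre-Lie property that gives $*$ its name. For completeness, here is the usual verification [G, KLP], which holds after subdividing and rescaling each input to total weight one.

In $*\circ_1*$, the band to $\partial_3$ is inserted either in the band to $\partial_2$ or in a band to $\partial_1$. The first part cancels $*\circ_2*$, whose parameters come in the opposite order. So $*\circ_1*+*\circ_2*$ is parametrized by the positions of the bands to $\partial_2$ and $\partial_3$ along $\partial_1$. Exchanging the labels $2$ and $3$ exchanges these parameters and so changes the sign. With the signs of 2.1.1, this is the graded symmetry of the associator in its last two arguments.

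Together, (1), Section 2.1 and Propositions 2.3.1 and 2.4.1 prove the theorem of Kaufmann, Livernet and Penner, with two additional relations.

**2.5 Theorem.** *On $C_*(\mathcal{ARC}_{cp})$ and on $C_*(\mathcal{ARC})$, the following hold up to explicit boundaries.*

1. *The point $m\in C_0(\mathcal{ARC}_{cp}(2))$ is an associative and commutative product.*
2. *The cycle $\Delta$ is a BV operator for this product.*
3. *The bracket induced by $\Delta$ is the odd commutator of $*$, and it is a Gerstenhaber bracket for the product.*
4. *The relations (4) and (5) are satisfied.*

Passing to homology gives the statement for algebras over the homology operads.

**2.6 Corollary.** *Every Arc$_{cp}$ algebra and every Arc algebra is a BV algebra whose Gerstenhaber bracket is the one induced by $*$. It is thus a GBV algebra in the sense of [KLP], and it satisfies (4) and (5) as equalities.*

## 3 Comments on loop spaces

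Section 4 of [KLP] asks whether the string topology action extends to the whole arc operad. Relation (4) obstructs such an extension.

**3.1 Proposition.** *If the product of an Arc$_{cp}$ algebra or an Arc algebra has a unit, then $\Delta=0$.*

*Proof.* By (4), $\Delta(a)=\Delta(a\cdot1)\cdot1=0$. ∎

**3.2 Remarks.**

(1) The loop product on the homology of the free loop space $LM$ of a closed oriented manifold has a unit [CS]. For $M=S^1$ the rotation operator is non-zero, since rotating the identity loop gives a cycle that evaluates to the fundamental class. In general, therefore, the Chas–Sullivan BV structure does not extend to an action of $H_*(\mathcal{ARC}_{cp})$ or $H_*(\mathcal{ARC})$.

(2) The homology of the cacti operad does act on loop homology [V, CJ], so (4) fails for cacti. Accordingly, our homotopies use the seam $e_{12}$, which joins two inputs and occurs in no cactus. The BV relation for that smaller operad is a separate statement, for which see [KLP, K1].
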